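\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}[1]{\mathcal{H}^{#1}_{\infty,p_s}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\Cp}{Cap}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[On fractional caloric capacities and Hausdorff content]{On fractional caloric capacities and parabolic Hausdorff content: a short proof}
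\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hern\'andez, Mateu and Prat that compare the parabolic BMO and $\Lip_\alpha$ capacities of the fractional heat equation with Hausdorff contents and describe the corresponding removable sets. Cutting the fundamental solution into dyadic time slices makes its pointwise estimates unnecessary, and one argument covers all four capacities.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the description, due to Hern\'andez, Mateu and Prat \cite{HMP}, of the compact sets that are removable for the fractional heat equation under parabolic BMO or $\Lip_\alpha$ conditions. The problem comes from the work of Mateu, Prat and Tolsa \cite{MPT} on $(1,1/2)$-Lipschitz caloric functions and from its fractional counterpart \cite{MP}. The operator in question is
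\[
\Theta^s:=(-\Delta_x)^s+\partial_t,\qquad \ox=(x,t)\in\R^n\times\R,\quad s\in(0,1].
\]
Its fundamental solution $P_s$ vanishes for $t\le 0$ and has spatial Fourier transform $e^{-t|\xi|^{2s}}$ for $t>0$. The spaces $\BMO_{p_s}$ and $\Lip_{\alpha,p_s}$ and the Hausdorff content $\Hc{d}$ are those associated with the $s$-\textit{parabolic distance} $|\ox-\oy|_{p_s}$, where
\[
|\ox|_{p_s}:=\max\big\{|x|,|t|^{\frac1{2s}}\big\}.
\]
For $0<\beta<1$, the fractional time derivative is
\begin{equation}\label{dt}
\partial_t^\beta f(x,t):=\int_\R\frac{f(x,t')-f(x,t)}{|t'-t|^{1+\beta}}\dd t'.
\end{equation}

Given a compact set $E$, the capacity $\Gamma_{\Theta^s,*}(E)$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $E$ such that $\nabla_xP_s*T$ and $\partial_t^{1/(2s)}P_s*T$ have $\BMO_{p_s}$ seminorm at most $1$. Using $\Lip_{\alpha,p_s}$ instead gives $\Gamma_{\Theta^s,\alpha}(E)$. The main result of \cite{HMP} is the following.

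\begin{thm*}
Let $s\in(1/2,1]$ and $0<\alpha<2s-1$. Every compact set $E\subset\R^{n+1}$ satisfies
\[
\Gamma_{\Theta^s,*}(E)\approx_{n,s}\Hc{n+1}(E),\qquad
\Gamma_{\Theta^s,\alpha}(E)\approx_{n,s,\alpha}\Hc{n+1+\alpha}(E).
\]
Each capacity vanishes if and only if $E$ is removable for the solutions of $\Theta^sf=0$ with $\nabla_xf$ and $\partial_t^{1/(2s)}f$ in the corresponding space.
\end{thm*}

Replacing the pair $(\nabla_x,\partial_t^{1/(2s)})$ by $((-\Delta_x)^\sigma,\partial_t^{\sigma/s})$ defines the capacities $\gamma^\sigma_{\Theta^s,*}$ and $\gamma^\sigma_{\Theta^s,\alpha}$. They are the subject of the second theorem of \cite{HMP}, which we prove at the same time.

\begin{thm*}
Let $s\in(0,1]$, $\sigma\in[0,s)$ and $0<\alpha<\min\{1,2s-2\sigma\}$. Every compact set $E\subset\R^{n+1}$ satisfies
\[
\gamma^\sigma_{\Theta^s,*}(E)\approx_{n,s,\sigma}\Hc{n+2\sigma}(E),\qquad
\gamma^\sigma_{\Theta^s,\alpha}(E)\approx_{n,s,\sigma,\alpha}\Hc{n+2\sigma+\alpha}(E).
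\]
Each capacity vanishes if and only if $E$ is removable for the solutions of $\Theta^sf=0$ with $(-\Delta_x)^\sigma f$ and $\partial_t^{\sigma/s}f$ in the corresponding space.
\end{thm*}

The only earlier proof known to us is that of \cite{HMP}. Most of it is devoted to pointwise estimates for the derivatives of $P_s$ and to the resulting estimates for potentials. The former use Bessel functions and the asymptotics of stable densities, with separate cases according to $n$ and $s$. The latter are delicate because the bounds for $\partial_t^\beta P_s$ blow up, in general, along the whole time axis.

We avoid both steps. A dyadic partition of unity in $t$ alone writes $P_s$ as a sum of parabolic dilates of \emph{one} function whose derivatives are all integrable. Every operator above preserves this property, and nothing more is needed to reduce the estimates for potentials to geometric series. In this way the short Lemmas \ref{op}, \ref{slice} and \ref{pot} replace \cite[\S2 and \S4]{HMP}. Also, the single Theorem \ref{growth} replaces the four growth theorems of \cite[\S3]{HMP}, without the John--Nirenberg inequality. We quote only Frostman's lemma, the Sobolev embedding and textbook facts about distributions.

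Theorems of this type originate in the work of Mel'nikov \cite{Me}, Kaufman \cite{K} and Verdera \cite{V} on analytic functions. See \cite{Kr} for semielliptic equations, \cite{CT} for Carnot groups, \cite{He} for the case $s=1/2$, $\sigma=0$, and \cite{MA} for Riesz capacities. The different problem of bounded solutions is studied in \cite{MAP}. We keep the classical outline, also followed in \cite{HMP}: a Harvey--Polking partition of unity \cite{HP} gives the upper bound, and a Frostman measure gives the lower bound. The factorizations \eqref{fact} and their use by duality are taken from \cite{MPT,MP,HMP}. Summing a kernel scale by scale is a standard route to Schauder estimates (see, for instance, \cite[\S5]{Ha}), and the BMO case of Lemma \ref{pot} is a parabolic analogue of a theorem of Adams \cite{A}.

The paper is organized as follows. In \S\ref{s2} we decompose the kernel. The tools for the upper and lower bounds are in \S\ref{s3} and \S\ref{s4} respectively, and \S\ref{s5} deduces the two theorems.

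\textit{About the notation}: the constants implicit in $\lesssim$ and $\approx$ may depend on $n,s,\sigma,\alpha$ and on fixed auxiliary functions and operators. Sums and products indexed by $r$ or $R$ run over $2^\Z$. We put $\omega:=\min\{1,2s\}$ and $\Delta:=\Delta_x$. Both $(-\Delta)^0$ and $\partial_t^0$ denote the identity.

\section{Basic notation and decomposition of the kernel}\label{s2}

Write $\delta_r(x,t):=(rx,r^{2s}t)$ and $H^{(r)}:=r^{-n-2s}H\circ\delta_{1/r}$. Let $Q_0:=[0,1]^{n+1}$. A \textit{cube} $Q$ of side $\ell(Q)=\ell$ is a translate of $\delta_\ell(Q_0)$, and $g_Q$ is the mean of $g$ on $Q$. To treat $\BMO_{p_s}$ and $\Lip_{\alpha,p_s}$ together, set
\[
[g]_0:=\sup_Q\frac1{|Q|}\int_Q|g-g_Q|,\qquad
[g]_\alpha:=\sup_{\ox\ne\oy}\frac{|g(\ox)-g(\oy)|}{|\ox-\oy|_{p_s}^\alpha}\quad(0<\alpha<1),
\]
the latter for the continuous representative of $g$. In both cases
\begin{equation}\label{osc}
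\frac1{|Q|}\int_Q|g-g_Q|\lesssim[g]_\alpha\,\ell(Q)^\alpha.
\end{equation}
We use the norm $\|\phi\|_{C^N}:=\sum_{|\nu|\le N}\|\partial^\nu\phi\|_\infty/\nu!$, which is submultiplicative by Leibniz's rule.

Let $\W(\R^m)$ be the class of smooth functions whose derivatives of all orders $\ge0$ belong to $L^1(\R^m)$. The Sobolev embedding on each unit cube gives
\begin{equation}\label{sob}
\sum_{k\in\Z^{n+1}}\ \sup_{k+Q_0}|H|<\infty,\qquad H\in\W(\R^{n+1}).
\end{equation}

\subsection{Homogeneous operators}

Let $z\in\R^m$ stand for either $x$ or $t$, and let $w$ be the other variable. A \textit{homogeneous operator in $z$ of degree} $\lambda>0$ is a Fourier multiplier $L$ in $z$ whose symbol is smooth off the origin and positively homogeneous of degree $\lambda$. We also admit the identity, with degree $0$. The transpose $L^*$ is of the same kind. The \textit{order} of $L$ is $\lambda$ if $z=x$ and $2s\lambda$ if $z=t$. Thus $L(\phi\circ\delta_r)=r^a(L\phi)\circ\delta_r$ when $L$ has order $a$.

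\begin{lem}\label{op}
A homogeneous operator $L$ of degree $\lambda$ maps each of $\W(\R^m)$ and $\W(\R^{n+1})$ into itself. Moreover, there is $N$ such that every smooth $\phi$ supported in $[-1,1]^m$ satisfies
\begin{equation}\label{decay}
|L\phi(z)|\lesssim\|\phi\|_{C^N}(1+|z|)^{-m-\lambda}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\lambda>0$. The convolution kernel of $L$ is a homogeneous distribution of degree $-m-\lambda$, smooth off the origin \cite[Theorems 7.1.16 and 7.1.18]{Hor}. A cutoff splits it into a function bounded by $C(1+|z|)^{-m-\lambda}$ and a compactly supported distribution. The latter is a finite sum of derivatives of compactly supported continuous functions \cite[Theorem 6.27]{R}. Hence
\begin{equation}\label{rep}
L\phi=\sum_{|\nu|\le N}h_\nu*_z\partial_z^\nu\phi,\qquad |h_\nu(z)|\lesssim(1+|z|)^{-m-\lambda}.
\end{equation}
This gives \eqref{decay}, and also the first assertion because $h_\nu\in L^1(\R^m)$.
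\end{proof}

Equations and derivatives are understood in the sense of distributions: for $f\in L^1_{\rm loc}(\R^{n+1})$, we put $\langle Lf,\phi\rangle:=\int fL^*\phi$. If $L$ is not a differential operator, writing $Lf$ presupposes, as usual, that
\begin{equation}\label{tail}
\int_{|w|\le M}\int_{\R^m}\frac{|f(z,w)|}{(1+|z|)^{m+\lambda}}\dd z\dd w<\infty\qquad\text{for all }M>0.
\end{equation}
For fractional Laplacians and for $\partial_t^\beta$, this just says that the integrals defining $Lf$ converge absolutely. It holds whenever $f$ is \textit{uniformly locally integrable}, that is, $\sup_{\ell(Q)=1}\int_Q|f|<\infty$.

For the rest of the paper, $(A_i)$ is one of the following two families of homogeneous operators of a common order $a$:
\begin{align*}
&\text{(I)}&&\partial_{x_1},\dots,\partial_{x_n},\ \partial_t^{1/(2s)},&&a=1,&&1/2<s\le1;\\
&\text{(II)}&&(-\Delta)^\sigma,\ \partial_t^{\sigma/s},&&a=2\sigma,&&0\le\sigma<s\le1.
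\end{align*}
We also fix the parameters
\[
b:=2s-a,\qquad 0\le\alpha<\min\{1,b\},\qquad d:=n+a+\alpha.
\]
The symbol of $\partial_t^\beta$ is a nonzero multiple of $|\tau|^\beta$. Therefore the identities
\[
|\xi|^{2s}=\sum_{j=1}^n\big(\xi_j|\xi|^{2s-2}\big)\xi_j=|\xi|^{2s-2\sigma}|\xi|^{2\sigma},\qquad
\tau=\big(\tau|\tau|^{-\frac a{2s}}\big)|\tau|^{\frac a{2s}}
\]
show that, for both families,
\begin{equation}\label{fact}
\Theta^s=\sum_iB_iA_i,
\end{equation}
where $B_i$ is a homogeneous operator of order $b$ in the same variable as $A_i$.

\subsection{Time slices of \texorpdfstring{$P_s$}{the kernel}}

The next lemma contains all the estimates we need for the fundamental solution.

\begin{lem}\label{slice}
The kernel $P_s$ is uniformly locally integrable. For each $A=A_i$ there is $K\in\W(\R^{n+1})$ such that, as distributions,
\begin{equation}\label{dec}
AP_s=\sum_r r^bK^{(r)}.
\end{equation}
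\end{lem}

\begin{proof}
We first show that $p:=P_s(\cdot,1)$ belongs to $\W(\R^n)$, by imitating the splitting of a L\'evy process into small and large jumps. Take a Schwartz function $\theta$ with $\widehat\theta$ compactly supported and equal to $1$ near the origin. By Lemma \ref{op}, $h:=(-\Delta)^s\theta$ is integrable. Now
\[
e^{-|\xi|^{2s}}=e^{-(1-\widehat\theta(\xi))|\xi|^{2s}}\,e^{-\widehat h(\xi)}.
\]
The first factor is a Schwartz function. The second is the Fourier transform of the finite measure $\sum_{j\ge0}(-h)^{*j}/j!$. So $p$ is the convolution of a Schwartz function with a finite measure, and $p\in\W(\R^n)$.

For $t>0$ we have $P_s(x,t)=t^{-\frac n{2s}}p(t^{-\frac1{2s}}x)$ and $\partial_tP_s=-(-\Delta)^sP_s$. Hence, by Lemma \ref{op},
\begin{equation}\label{L1}
\|\partial_t^j\partial_x^\nu P_s(\cdot,t)\|_{L^1(\R^n)}
=t^{-j-\frac{|\nu|}{2s}}\|\partial^\nu(-\Delta)^{sj}p\|_{L^1(\R^n)}<\infty.
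\end{equation}
The case $j=|\nu|=0$ gives the first assertion.

Choose $0\le\eta\in C_c^\infty(0,\infty)$ with $\sum_r\eta(t/r^{2s})=1$ for $t>0$, and put $G(x,t):=\eta(t)P_s(x,t)$. Then $G\in\W(\R^{n+1})$ by \eqref{L1}, and by homogeneity
\[
P_s=\sum_r\eta(t/r^{2s})P_s=\sum_rr^{2s}G^{(r)}.
\]
If $\phi$ is a test function, $P_sA^*\phi$ is integrable, so this series can be integrated against $A^*\phi$ term by term. We obtain \eqref{dec} with $K:=AG$, which lies in $\W(\R^{n+1})$ by Lemma \ref{op}.
\end{proof}

In particular, if $\mu$ is a finite measure with compact support, not necessarily positive, then $P_s*\mu$ is uniformly locally integrable, and Fubini's theorem gives
\begin{equation}\label{comm}
\Theta^s(P_s*\mu)=\mu,\qquad A_i(P_s*\mu)=(A_iP_s)*\mu.
\end{equation}

\begin{rem}
The kernels $A_iP_s$ agree with the pointwise ones used in \cite{HMP}. Indeed, let $\beta=a/(2s)>0$, and denote by $f^\sharp$ the integral \eqref{dt} with absolute values inside. Then $G^\sharp\in L^1\cap L^\infty$, so $P_s^\sharp\le\sum_rr^b(G^\sharp)^{(r)}\in L^1+L^\infty$, and Fubini's theorem identifies the two meanings of $\partial_t^\beta P_s$. The same reasoning applies to $\nabla_x$ and, with second differences, to $(-\Delta)^\sigma$.
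\end{rem}

\section{Growth estimates and admissible functions}\label{s3}

Fix $N$ so that \eqref{decay} holds for all the operators $B_i^*$.

\begin{defn}
A smooth function $\phi$ is \textit{admissible} for a cube $Q$ if it is supported in $Q$ and $\|\phi\circ\delta_{\ell(Q)}\|_{C^N}\le1$.
\end{defn}

\begin{thm}\label{growth}
Let $f\in L^1_{\rm loc}(\R^{n+1})$ be such that $\Theta^sf$ and all the $A_if$ are defined, with $[A_if]_\alpha\le1$. If $\phi$ is admissible for $Q$, then
\[
|\langle\Theta^sf,\phi\rangle|\lesssim\ell(Q)^d.
\]
\end{thm}

\begin{proof}
If $Q=\ox_0+\delta_\ell(Q_0)$, replacing $f$ by $\ell^{-a-\alpha}f(\ox_0+\delta_\ell\,\cdot)$ reduces the statement to $Q=Q_0$. By \eqref{fact}, it suffices to bound $\int fA^*B^*\phi$ for each pair $A=A_i$, $B=B_i$. Let $z\in\R^m$ be their variable and let $\kappa,\lambda$ be their respective degrees. Put $g:=Af$ and $\psi:=B^*\phi$. We shall prove that
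\begin{equation}\label{two}
\Big|\int g\psi\Big|\lesssim1\qquad\text{and}\qquad\int fA^*\psi=\int g\psi.
\end{equation}
The function $\psi$ is supported in the union of the cubes $Q_k$, $k\in\Z^m$, where $Q_k$ is the translate of $Q_0$ by $k$ in the variable $z$. It has integral zero, since the symbol of $B$ vanishes at the origin. Applying \eqref{decay} to $\partial_z^\nu B^*$ gives
\begin{equation}\label{psi}
|\partial_z^\nu\psi(z,w)|\le C_\nu(1+|z|)^{-m-\lambda-|\nu|}.
\end{equation}
Here $C_0\lesssim1$, while the other constants may depend on $\phi$.

The ratio $\lambda/b$ equals $1$ if $z=x$ and $1/(2s)$ if $z=t$. So $Q_0$ and $Q_k$ lie in a common cube of side $\rho:=(2+|k|)^{\lambda/b}$. Join each of them to this cube by a chain of $O(\log\rho)$ nested cubes whose sides at most double at each step. By \eqref{osc}, consecutive means of $g$ differ by $O(\rho^\alpha)$, whence $\int_{Q_k}|g-g_{Q_0}|\lesssim\rho^\alpha\log\rho$. Since $\alpha<b$,
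\[
\int|g-g_{Q_0}||\psi|\lesssim\sum_{k\in\Z^m}\frac{\log(2+|k|)}{(2+|k|)^{m+\lambda(1-\alpha/b)}}\lesssim1.
\]
Thus $g\psi\in L^1$, and the first part of \eqref{two} holds.

If $B$ is a differential operator, then $\psi$ is a test function and the second part is the definition of $Af$. Otherwise, a smooth dyadic partition of unity in $z$ writes $\psi=\sum_{j\ge0}\psi_j$, where $z\in[-2^j,2^j]^m$ and $1+|z|\approx2^j$ on the support of the test function $\psi_j$. We have $\int fA^*\psi_j=\int g\psi_j$, and $A^*\psi=\sum_jA^*\psi_j$ by \eqref{rep}. So we only need $|f|\sum_j|A^*\psi_j|$ to be integrable. By \eqref{psi}, each derivative of $z\mapsto2^{j(m+\lambda)}\psi_j(2^jz,w)$ is bounded uniformly in $j$ and $w$. Rescaling \eqref{decay}, we get
\[
|A^*\psi_j(z,w)|\le C_\phi\,2^{-j\lambda}(2^j+|z|)^{-m-\kappa}.
\]
If $A$ is not a differential operator, the sum over $j$ is $O((1+|z|)^{-m-\kappa})$, and we use \eqref{tail} for $A$. If $A$ is a differential operator, then $z=x$, $s<1$ and $\kappa+\lambda=2s$, and only the terms with $2^j\approx1+|x|$ are nonzero. The sum is then $O((1+|x|)^{-n-2s})$, and we use \eqref{tail} for $(-\Delta)^s$.
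\end{proof}

To pass from cubes to compact sets we use the construction of Harvey and Polking \cite[Lemma 3.1]{HP}. We include the proof, which is brief if cubes of equal size are grouped together.

\begin{lem}\label{part}
Let $E\subset\R^{n+1}$ be compact and $\varepsilon>0$. There are a finite family $\mathcal F$ of cubes and functions $\phi_Q$, $Q\in\mathcal F$, such that $c\phi_Q$ is admissible for $Q$, with $c\approx1$, and
\[
\sum_{Q\in\mathcal F}\phi_Q=1\ \text{ near }E,\qquad\sum_{Q\in\mathcal F}\ell(Q)^d\lesssim\Hc d(E)+\varepsilon.
\]
\end{lem}

\begin{proof}
Fix a smooth $\chi\ge0$, supported in $Q_0$, whose translates by $\frac12\Z^{n+1}$ add up to $1$. Let $\mathcal D_r$ be the family of cubes $Q=\delta_r(k+Q_0)$ with $k\in\frac12\Z^{n+1}$, and put $\chi_Q:=\chi(\delta_{1/r}\cdot-k)$. Cover $E$ by finitely many open sets $U_j$ of parabolic diameter at most $r_j\in2^\Z$, with $\sum_jr_j^d\lesssim\Hc d(E)+\varepsilon$. Let $\mathcal F_r$ consist of the cubes of $\mathcal D_r$ that meet some $U_j$ with $r_j=r$, and let $\mathcal F:=\bigcup_r\mathcal F_r$. Each $U_j$ contributes a bounded number of cubes, which gives the bound for $\sum\ell(Q)^d$. Define
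\[
v_r:=\sum_{Q\in\mathcal F_r}\chi_Q,\qquad\phi_Q:=\chi_Q\prod_{R>r}(1-v_R)\quad\text{for }Q\in\mathcal F_r.
\]
The sum of the $\phi_Q$ telescopes to $1-\prod_R(1-v_R)$, which equals $1$ on every $U_j$ because $v_{r_j}=1$ there. Finally, $0\le v_R\le1$ and $\|v_R\circ\delta_R\|_{C^N}\lesssim1$. For $r<R$, composing with $\delta_{r/R}$ multiplies each derivative of positive order by at most $(r/R)^\omega$. By submultiplicativity,
\[
\|\phi_Q\circ\delta_r\|_{C^N}\le\|\chi\|_{C^N}\prod_{R>r}\big(1+C(r/R)^\omega\big)\lesssim1.\qedhere
\]
\end{proof}

\section{Potentials of measures with parabolic growth}\label{s4}

A positive measure $\mu$ has $d$-\textit{growth} if $\mu(Q)\le\ell(Q)^d$ for every cube $Q$.

\begin{lem}\label{pot}
If $\mu$ has compact support and $d$-growth, then $[A_iP_s*\mu]_\alpha\lesssim1$ for every $i$.
\end{lem}

\begin{proof}
By Lemma \ref{slice},
\[
u:=A_iP_s*\mu=\sum_ru_r,\qquad u_r:=r^bK^{(r)}*\mu.
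\]
The series converges absolutely in $L^1+L^\infty$, since $\|u_r\|_{L^1}\lesssim r^b\|\mu\|$ and $\|u_r\|_\infty\lesssim r^{-n-a}\|\mu\|$. For $H\in\W(\R^{n+1})$, the growth of $\mu$ and \eqref{sob} give
\[
|H^{(r)}*\mu(\ox)|\le r^{-n-2s}\sum_{k\in\Z^{n+1}}\mu\big(\ox-\delta_r(k+Q_0)\big)\sup_{k+Q_0}|H|\le C_H\,r^{\alpha-b}.
\]
Taking for $H$ the function $K$ and its first derivatives, we get
\[
\|u_r\|_\infty\lesssim r^\alpha,\qquad\|\nabla_xu_r\|_\infty\lesssim r^{\alpha-1},\qquad\|\partial_tu_r\|_\infty\lesssim r^{\alpha-2s}.
\]
Let $Q$ be a cube of side $\ell$. Since $\alpha<\omega$, for all $\ox,\oy\in Q$ we have
\begin{equation}\label{large}
\sum_{r>\ell}|u_r(\ox)-u_r(\oy)|\lesssim\sum_{r>\ell}r^\alpha(\ell/r)^\omega\lesssim\ell^\alpha.
\end{equation}
If $\alpha>0$, then also $\sum_{r\le\ell}\|u_r\|_\infty\lesssim\ell^\alpha$. Any two points $\ox\neq\oy$ lie in a cube of side $|\ox-\oy|_{p_s}$, so $[u]_\alpha\lesssim1$.

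If $\alpha=0$, Fubini's theorem gives
\[
\frac1{|Q|}\int_Q|u_r|\le\frac{r^b}{|Q|}\int|K^{(r)}(\oy)|\,\mu(Q-\oy)\dd\oy\le\|K\|_{L^1}(r/\ell)^b.
\]
The sum of these terms over $r\le\ell$ is bounded. Together with \eqref{large}, this yields $[u]_0\lesssim1$.
\end{proof}

\section{The BMO and \texorpdfstring{$\Lip_\alpha$}{Lip} caloric capacities}\label{s5}

\begin{defn}
For a compact set $E\subset\R^{n+1}$, let $\Cp(E):=\sup|\langle T,1\rangle|$, where $T$ runs over the distributions supported on $E$ with $[A_iP_s*T]_\alpha\le1$ for all $i$.
\end{defn}

\begin{defn}
The set $E$ is \textit{removable} if the following holds for every open set $\Omega\subset\R^{n+1}$: whenever a function $f$ on $\R^{n+1}$ satisfies $[A_if]_\alpha<\infty$ for all $i$ and $\Theta^sf=0$ in $\Omega\setminus E$, it satisfies $\Theta^sf=0$ in $\Omega$.
\end{defn}

For family (I), $\Cp$ is $\Gamma_{\Theta^s,*}$ if $\alpha=0$ and $\Gamma_{\Theta^s,\alpha}$ if $\alpha>0$. Here the gradient is measured componentwise, which affects only dimensional constants. For family (II), $\Cp$ is $\gamma^\sigma_{\Theta^s,*}$ or $\gamma^\sigma_{\Theta^s,\alpha}$. So the next two results prove both theorems of the introduction.

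We use Frostman's lemma in the following form: \textit{every compact set $E$ supports a positive measure $\mu$ with $d$-growth and $\mu(E)\gtrsim\Hc d(E)$}. This is the version for compact metric spaces (see \cite{How}, or \cite[Theorem 8.17 and the proof of Lemma 8.16]{Mat}), applied to the metric $|\ox-\oy|_{p_s}^\omega$ with exponent $d/\omega$.

\begin{thm}\label{cap}
Every compact set $E\subset\R^{n+1}$ satisfies $\Cp(E)\approx\Hc d(E)$.
\end{thm}

\begin{proof}
Let $T$ be as in the definition of $\Cp(E)$. Let $(\varphi_j)$ be an approximate identity of nonnegative test functions, and put $f_j:=P_s*(T*\varphi_j)$. By \eqref{comm}, $\Theta^sf_j=T*\varphi_j$ and $A_if_j=(A_iP_s*T)*\varphi_j$, so that $[A_if_j]_\alpha\le1$. Applying Theorem \ref{growth} and letting $j\to\infty$, we find $|\langle T,\phi\rangle|\lesssim\ell(Q)^d$ whenever $\phi$ is admissible for $Q$. Lemma \ref{part} now gives, for every $\varepsilon>0$,
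\[
|\langle T,1\rangle|\le\sum_{Q\in\mathcal F}|\langle T,\phi_Q\rangle|\lesssim\Hc d(E)+\varepsilon.
\]
Conversely, if $\mu$ is a Frostman measure on $E$, Lemma \ref{pot} gives $\Cp(E)\gtrsim\mu(E)\gtrsim\Hc d(E)$.
\end{proof}

\begin{thm}
A compact set $E\subset\R^{n+1}$ is removable if and only if $\Cp(E)=0$.
\end{thm}

\begin{proof}
Suppose that $\Cp(E)>0$. By Theorem \ref{cap}, $E$ supports a nonzero Frostman measure $\mu$. By \eqref{comm} and Lemma \ref{pot}, $f:=P_s*\mu$ satisfies $[A_if]_\alpha<\infty$ and $\Theta^sf=\mu$. Hence $E$ is not removable.

Suppose that $\Cp(E)=0$, so that $\Hc d(E)=0$. Let $\Omega$ and $f$ be as in the definition of removability, normalized so that $[A_if]_\alpha\le1$. Let $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_{C^N}\le1$. For small $\varepsilon$, all the cubes of Lemma \ref{part} have side at most $1$. Then $\|\psi\circ\delta_{\ell(Q)}\|_{C^N}\le1$, so $c\psi\phi_Q$ is admissible for $Q$. Since $\psi(1-\sum_Q\phi_Q)$ is a test function in $\Omega\setminus E$, Theorem \ref{growth} yields
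\[
|\langle\Theta^sf,\psi\rangle|\le\sum_{Q\in\mathcal F}|\langle\Theta^sf,\psi\phi_Q\rangle|\lesssim\sum_{Q\in\mathcal F}\ell(Q)^d\lesssim\varepsilon.
\]
Letting $\varepsilon\to0$, we conclude that $\Theta^sf=0$ in $\Omega$.
\end{proof}

\begin{thebibliography}{MAP}

\bibitem[A]{A} D. R. Adams, \textit{A note on Riesz potentials}, Duke Math. J. \textbf{42} (1975), 765--778.

\bibitem[CT]{CT} V. Chousionis and J. T. Tyson, \textit{Removable sets for homogeneous linear PDE in Carnot groups}, arXiv:1305.5300.

\bibitem[Ha]{Ha} M. Hairer, \textit{A theory of regularity structures}, Invent. Math. \textbf{198} (2014), 269--504.

\bibitem[HP]{HP} R. Harvey and J. Polking, \textit{Removable singularities of solutions of linear partial differential equations}, Acta Math. \textbf{125} (1970), 39--56.

\bibitem[He]{He} J. Hern\'andez, \textit{On the $(1/2,+)$-caloric capacity of Cantor sets}, Ann. Fenn. Math. \textbf{49} (2024), 211--239.

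\bibitem[HMP]{HMP} J. Hern\'andez, J. Mateu and L. Prat, \textit{On fractional parabolic BMO and $\Lip_\alpha$ caloric capacities}, Math. Z. \textbf{312} (2026), article 21. Section numbers refer to arXiv:2412.16520.

\bibitem[Hor]{Hor} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[How]{How} J. D. Howroyd, \textit{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem[K]{K} R. Kaufman, \textit{Hausdorff measure, BMO, and analytic functions}, Pacific J. Math. \textbf{102} (1982), 369--371.

\bibitem[Kr]{Kr} J. Kr\'al, \textit{Semielliptic singularities}, \v{C}asopis P\v{e}st. Mat. \textbf{109} (1984), 304--322.

\bibitem[MA]{MA} \`A. Mart\'in-Ag\"uera, \textit{Analytic and signed Riesz capacities in BMO, Lip$(s)$ and $L^\infty$ spaces}, arXiv:2612.49333.

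\bibitem[MAP]{MAP} \`A. Mart\'in-Ag\"uera and L. Prat, \textit{Fractional caloric capacities: equality and subadditivity}, arXiv:2612.16295.

\bibitem[MP]{MP} J. Mateu and L. Prat, \textit{Removable singularities for solutions of the fractional heat equation in time varying domains}, Potential Anal. \textbf{60} (2024), 833--873.

\bibitem[MPT]{MPT} J. Mateu, L. Prat and X. Tolsa, \textit{Removable singularities for Lipschitz caloric functions in time varying domains}, Rev. Mat. Iberoam. \textbf{38} (2022), 547--588.

\bibitem[Mat]{Mat} P. Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Me]{Me} M. S. Mel'nikov, \textit{Metric properties of analytic $\alpha$-capacity and approximation of analytic functions with a H\"older condition by rational functions}, Math. USSR-Sb. \textbf{8} (1969), 115--124.

\bibitem[R]{R} W. Rudin, \textit{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

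\bibitem[V]{V} J. Verdera, \textit{BMO rational approximation and one-dimensional Hausdorff content}, Trans. Amer. Math. Soc. \textbf{297} (1986), 283--304.

\end{thebibliography}

\end{document}
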